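# Sharp logarithmic Sobolev constants at low temperature by reduction of the energy landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal constant in the logarithmic Sobolev inequality (LSI) for the Gibbs measure of a confining Hamiltonian $H:\mathbb R^n\to\mathbb R$ at low temperature $\varepsilon$. Menz and Schlichting bounded it by an Eyring–Kramers formula for Morse functions with a nondegenerate arrangement of wells and saddles. We determine its leading order for all Morse functions, without that assumption. With several local minima, the prefactor is computed from finite electrical networks. With one local minimum and further critical points, the constant has an explicit finite limit. For an arbitrary metastable $C^2$ Hamiltonian, we reduce the LSI to a finite-dimensional inequality with exponentially small relative error. In particular, the Menz–Schlichting relation between the LSI and Poincaré constants is an equality to all orders in $\varepsilon$. For symmetric double wells, the two constants are exactly equal at every sufficiently small temperature.

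## 1. Introduction

The overdamped Langevin diffusion $d\xi_t=-\nabla H(\xi_t)\,dt+\sqrt{2\varepsilon}\,dB_t$ has the generator $L=\varepsilon\Delta-\nabla H\cdot\nabla$. It is reversible for the Gibbs measure

$$\mu(dx)=Z_\mu^{-1}e^{-H(x)/\varepsilon}dx,\qquad Z_\mu=\int e^{-H/\varepsilon}dx .$$

Its relaxation in variance is governed by the optimal constant $\varrho$ in the Poincaré inequality (PI). Its relaxation in entropy is governed by the optimal constant $\alpha$ in the LSI. When $H$ has several wells, both constants are exponentially small in $1/\varepsilon$.

The behavior of $\varrho$ is well understood. Holley, Kusuoka and Stroock [HKS] identified the exponential rate. The prefactor, known as the *Eyring–Kramers formula*, was established by Sugiura [Su] for wells of equal height. For generic Morse functions it is due to Bovier, Eckhoff, Gayrard and Klein [BEGK, BGK] and to Helffer, Klein and Nier [HKN]. Michel [Mi] removed the genericity assumption. Certain degenerate critical points are treated in [ABM, De], and capacities are related to electrical networks in [AJ].

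Less is known about $\alpha$, because the LSI is nonlinear. Menz and Schlichting [MS] considered Morse functions with unique communicating saddles and a single dominant barrier, separating two wells of masses $Z_1$ and $Z_2$. They proved

$$\frac2\alpha\le\frac{1+O(\sqrt\varepsilon\,|\log\varepsilon|^{3/2})}{\Lambda(Z_1,Z_2)}\,\frac1\varrho,\qquad \Lambda(a,b)=\int_0^1a^sb^{1-s}ds, \tag{1.1}$$

and gave a matching test function in dimension one (see also the discussion in [MSTW]). For finite Markov chains, Schlichting and Slowik [SS] proved the two-sided analogue of (1.1) for two metastable sets. Zhang [Zh] proved that the LSI constant of a finite two-scale chain converges to that of the reduced chain.

If $H$ has a single local minimum, [MS, Theorem 2.10] gives $1/\alpha=O(1)$. Chewi and Stromme [CS] found the sharp asymptotics when there is no other critical point, in which case $1/\alpha$ is of order $\varepsilon$.

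In this work we settle all the remaining Morse cases. We also show that (1.1) is an equality with exponentially small error, in every dimension and without any Morse assumption. Two effects appear that (1.1) does not show. If several wells are equally deep, the PI and the LSI can be governed by different wells. If there is only one well, the LSI is governed by the unstable critical points.

The article is organized as follows. Sections 1.1 and 1.2 fix the notation and the assumptions. Section 2 outlines the approach and states the results. Section 3 proves the finite-dimensional reduction, and Section 4 the Eyring–Kramers formulas. Section 5 treats the equality $\alpha=\varrho$, and Section 6 the case of one well.

### 1.1. Poincaré and logarithmic Sobolev inequality

We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\cdot\|=\|\cdot\|_2$, and

$$D(f)=\int|\nabla f|^2d\mu,\qquad \operatorname{Ent}(f^2)=\int f^2\log\frac{f^2}{\|f\|^2}\,d\mu .$$

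**Definition 1.1** (Optimal constants). With suprema over nonconstant $f\in H^1(\mu)$,

$$\frac1\varrho=\sup\frac{\operatorname{var}(f)}{D(f)},\qquad \frac2\alpha=\sup\frac{\operatorname{Ent}(f^2)}{D(f)} .$$

This is the normalization of [MS], and $\alpha\le\varrho$ always holds.

Let $\Phi(y)=y\log y-y+1\ge0$ and $\psi(x)=\Phi(x^2)$. Then

$$\int\psi(f)\,d\mu=\operatorname{Ent}(f^2)+\Phi(\|f\|^2),\qquad \operatorname{Ent}(f^2)=\inf_{t>0}t^2\!\int\psi(f/t)\,d\mu. \tag{1.2}$$

We use the entropy inequality and Rothaus' lemma [BGL, Section 5.1]:

$$\int f^2G\,d\mu\le\operatorname{Ent}(f^2)+\|f\|^2\log\int e^G d\mu, \tag{1.3}$$

$$\operatorname{Ent}((f+a)^2)\le\operatorname{Ent}(f^2)+2\|f\|^2\qquad(a\in\mathbb R). \tag{1.4}$$

The Euclidean LSI [LL, Theorem 8.14] implies, for $t>0$ and $\int u^2dx=1$,

$$\int u^2\log u^2\,dx\le t\int|\nabla u|^2dx+\frac n2\log\frac1t. \tag{1.5}$$

Finally, let $\pi$ be a probability measure on a finite set with smallest weight $p\in(0,\frac12]$. By [DS, Theorems A.1 and A.2],

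$$\sup_v\frac{\operatorname{Ent}_\pi(v^2)}{\operatorname{var}_\pi(v)}=\frac1{\Lambda(p,1-p)}. \tag{1.6}$$

### 1.2. Setting and assumptions

The following is assumed throughout.

**Assumption 1.2** (Growth). $H\in C^2(\mathbb R^n)$, $\inf H=0$, and for some $R,C>0$,

$$1+H+(\Delta H)_+\le C|\nabla H|^2\qquad\text{for }|x|\ge R .$$

**Remark 1.3** (Comparison with [MS]). The LSI assumption of [MS] requires $\nabla^2H\ge-K$ and, for large $|x|$, $|\nabla H|^2-\Delta H\ge c|x|^2$. These give $|\nabla H|^2\ge\max\{c'|x|^2,\Delta H\}$ for large $|x|$, and $H(x)\le H(0)+|x||\nabla H(x)|+K|x|^2/2$. Hence they imply Assumption 1.2.

From now on $c,C>0$ denote constants independent of $\varepsilon$ and of the test function. All statements are for sufficiently small $\varepsilon$.

Outside $B_R=B_R(0)$, the unit-speed gradient flow decreases $H$ at a rate of at least $c$. So every point is joined to $\overline{B_R}$ by a descending path, and $H(x)\ge c(|x|-R)$. In particular, for each fixed $x$,

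$$c\varepsilon^n\le Z_\mu\le C,\qquad \mu(B_\varepsilon(x))\ge c\varepsilon^ne^{-H(x)/\varepsilon}. \tag{1.7}$$

Let $\widehat H(x,y)$ be the infimum of $\max H$ over continuous paths from $x$ to $y$. Fix a global minimum $m_1$. The function

$$d(x)=\widehat H(x,m_1)-H(x)$$

is continuous and nonnegative. It vanishes where $H\ge\max_{\overline{B_R}}H$. Its maximum $E$ is the *critical depth*, which does not depend on the choice of $m_1$. A Morse function has $E>0$ exactly when it has at least two local minima.

## 2. Outline of the approach and main results

As in [MS], we partition the state space and separate local relaxation from transitions between cells. Our partition retains only the wells of depth exactly $E$. A very rough local PI then suffices, and no local LSI is needed.

The nonlinearity is handled by a continuity estimate for $\operatorname{Ent}(f^2)^{1/2}$. It allows us to replace $f$ by a step function in both the upper and the lower bound. For Morse functions, the remaining finite-dimensional problem is evaluated by a flow and a test function at each saddle.

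### 2.1. Partition of the state space

**Definition 2.1** (Critical well). Let $E>0$. A *critical well of height* $h\ge0$ is a connected component $W$ of $\{H<h+E\}$ with $\min_WH=h$.

**Lemma 2.2** (Partition). *Let $E>0$. The critical wells are pairwise disjoint and can be listed as $W_1\ni m_1,W_2,\dots,W_N$ with $2\le N<\infty$. For $i\ge2$, let $m_i$ minimize $H$ on $W_i$. Put $h_i=H(m_i)$ and*

$$\Omega_i=W_i\quad(i\ge2),\qquad \Omega_1=\mathbb R^n\setminus(W_2\cup\dots\cup W_N).$$

*Then $\widehat H(m_i,m_1)=h_i+E$ for $i\ge2$, and*

$$E_1:=\max_i\ \max_{x\in\overline{\Omega_i}}\big(\widehat H(x,m_i)-H(x)\big)<E .$$

*Proof.* If wells of heights $h<h'$ met, the first would be contained in the second, contradicting the definition of $h'$. So the wells are disjoint.

A well other than $W_1$ does not contain $m_1$, so its minimizers lie in the compact set $\{d=E\}$. By uniform continuity, each such well contains a ball of fixed radius about a minimizer. Hence there are finitely many.

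Conversely, let $d(x)=E$, and let $U$ be the component of $\{H<H(x)+E\}$ containing $x$. Then $m_1\notin U$. Every $y\in U$ satisfies $\widehat H(y,m_1)\ge H(x)+E$, and therefore $H(y)\ge H(x)$. Thus $U$ is a critical well other than $W_1$. This proves $N\ge2$, and it shows that $d<E$ on the closed set $\Omega_1$.

For $i\ge2$, we have $\widehat H(x,m_i)<h_i+E\le H(x)+E$ on $W_i$, and $\widehat H(x,m_i)=H(x)$ on $\partial W_i$. Compactness gives $E_1<E$. ∎

We set $Z_i=\mu(\Omega_i)$, $\mu_i=\mu(\,\cdot\,|\,\Omega_i)$ and $\bar\mu=\sum_iZ_i\delta_i$.

### 2.2. Main results

#### 2.2.1. Reduction to finite dimensions

Define a quadratic form on $\mathbb R^N$ by

$$Q(v)=\inf\Big\{D(f):\int f\,d\mu_i=v_i\ \text{ for all }i\Big\}.$$

With suprema over nonconstant $v$, let

$$\frac1{\bar\varrho}=\sup\frac{\operatorname{var}_{\bar\mu}(v)}{Q(v)},\qquad \frac2{\bar\alpha}=\sup\frac{\operatorname{Ent}_{\bar\mu}(v^2)}{Q(v)} .$$

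**Theorem 2.3** (Reduction). *If $E>0$, then for every $c<(E-E_1)/2$,*

$$\varrho=\bar\varrho\,\big(1+O(e^{-c/\varepsilon})\big),\qquad \alpha=\bar\alpha\,\big(1+O(e^{-c/\varepsilon})\big).$$

The critical points of $H$ may be degenerate, and there may be infinitely many of them.

**Corollary 2.4** (Sharp comparison of $\alpha$ and $\varrho$). *Let $E>0$ and $Z_*=\min_iZ_i$. Then*

$$\frac2\alpha\le\frac{1+O(e^{-c/\varepsilon})}{\Lambda(Z_*,1-Z_*)}\,\frac1\varrho .$$

*If $N=2$, then*

$$\frac2\alpha=\frac{1+O(e^{-c/\varepsilon})}{\Lambda(Z_1,Z_2)}\,\frac1\varrho. \tag{2.1}$$

*Proof.* Combine Theorem 2.3 with (1.6). For $N=2$, the form $Q$ is a multiple of $\operatorname{var}_{\bar\mu}$, since both are multiples of $(v_1-v_2)^2$. ∎

**Remark 2.5** (Optimality of (1.1)). The set $\{d=E\}$ consists of local minima, so the nondegeneracy assumption of [MS] implies $N=2$. Thus (1.1) is sharp in every dimension. Here $Z_1$ includes the mass of any further global minima in $W_1$. By (2.1), every asymptotic formula for $\varrho$ passes to $\alpha$ when $N=2$, including the complete expansions of [HKN].

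#### 2.2.2. Eyring–Kramers formulas

Let $H$ be a Morse function with $E>0$, and put $\mathcal H=\{h_2,\dots,h_N\}$. To each $h\in\mathcal H$ we attach a finite network.

- The *vertices* are the components of $\{H<h+E\}$. The *root* $U_1$ is the one containing $m_1$.
- The *edges* are the critical points $s$ of index one with $H(s)=h+E$. The edge $s$ joins the vertices $U_s^-$ and $U_s^+$ that contain the two local branches of $\{H<h+E\}$ at $s$. With $\lambda^-(s)$ the negative eigenvalue of $\nabla^2H(s)$, its *conductance* is
$$c_s=\frac{|\lambda^-(s)|}{2\pi\sqrt{|\det\nabla^2H(s)|}} .$$
- If the vertex $U$ is a critical well of height $h$, its *mass* is
$$w(U)=\sum_{m\in U,\ H(m)=h}\big(\det\nabla^2H(m)\big)^{-1/2}.$$
All other vertices have mass zero.

Let $\mathcal G_h$ be the connected component of the root. It contains every vertex of positive mass (Section 4.1). For functions $u$ on $\mathcal G_h$, put

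$$\mathcal E_h(u)=\sum_sc_s\big(u(U_s^+)-u(U_s^-)\big)^2,\qquad \frac1{\lambda_h}=\max_{u\ne0}\frac{\sum_Uw(U)u(U)^2}{\mathcal E_h(u)} .$$

The maximum is subject to $u(U_1)=0$ if $h>0$, and to $\sum_Uw(U)u(U)=0$ if $h=0$. If $0\in\mathcal H$, we also define the LSI constant of $\mathcal G_0$ by

$$\frac2{\alpha_0}=\sup_{u\text{ nonconstant}}\frac{\operatorname{Ent}_w(u^2)}{\mathcal E_0(u)},\qquad \operatorname{Ent}_w(u^2)=\inf_{t>0}t^2\sum_Uw(U)\,\psi\big(u(U)/t\big).$$

The numbers $\lambda_h$ and $\alpha_0$ do not depend on $\varepsilon$.

**Theorem 2.6** (Eyring–Kramers formula for all Morse functions). *Let $H\in C^3$ be a Morse function with at least two local minima. Put $\eta=\sqrt\varepsilon$, or $\eta=\varepsilon$ if $H\in C^4$. Then*

$$\frac2\alpha=\big(1+O(\eta)\big)\,e^{E/\varepsilon}\times\begin{cases}\displaystyle\max_{h\in\mathcal H}\frac h{\lambda_h}&\text{if }\mathcal H\ne\{0\},\\[3mm] \displaystyle\frac{2\varepsilon}{\alpha_0}&\text{if }\mathcal H=\{0\},\end{cases} \tag{2.2}$$

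*and*

$$\frac1\varrho=\big(1+O(\eta)\big)\,\varepsilon e^{E/\varepsilon}\max_{h\in\mathcal H}\frac1{\lambda_h}. \tag{2.3}$$

The asymptotics of $\varrho$ are known [Mi]. We include (2.3) for comparison, since the same proof yields it.

**Remark 2.7** (Comparison in special cases). The maxima in (2.2) and (2.3) can be attained at different heights, because the LSI weights each well by its height. If $\mathcal H=\{0\}$, the ratio $\varrho/\alpha$ stays bounded, but symmetry does not force it to tend to $1$. For three equal wells joined pairwise by equal conductances, (1.6) gives $\varrho/\alpha\to\frac32\log2$.

#### 2.2.3. Equality of the two constants

If $N=2$, then $\varrho$ is a simple eigenvalue of $-L/\varepsilon$ (Section 5). Let $\varphi$ be a real eigenfunction with $\|\varphi\|=1$.

**Theorem 2.8** (Exact LSI constant). *Let $E>0$ and $N=2$. There is $\varepsilon_0>0$ such that, for each $\varepsilon<\varepsilon_0$,*

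$$\alpha=\varrho\quad\Longleftrightarrow\quad\int\varphi^3d\mu=0 .$$

*In particular, $\alpha=\varrho$ for all small $\varepsilon$ if an isometry of $\mathbb R^n$ preserves $H$ and maps $W_1$ onto $W_2$.*

This applies, for example, to $H(x)=(x^2-1)^2$. The necessity of the moment condition is classical. See [R1, R2] for earlier work on the equality $\alpha=\varrho$.

#### 2.2.4. A single global minimum

Put

$$\Gamma=\sup\Big\{\frac{\int Hf^2d\mu}{D(f)}:\ f\ne0,\ \int f\,d\mu=0\Big\}.$$

For a critical point $s$, let $\operatorname{tr}^-(s)$ be the sum of the absolute values of the negative eigenvalues of $\nabla^2H(s)$.

**Theorem 2.9** (Linearization and the one-well limit). *Suppose that $H$ has a unique global minimum $m$, that $\nabla^2H(m)>0$, and that $H$ has at least one other critical point.*

*(i) Without further assumptions,*
$$\frac2\alpha=\frac\Gamma\varepsilon\,\big(1+O(\varepsilon|\log\varepsilon|)\big).$$

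*(ii) If $H\in C^3$ is a Morse function and $m$ is its only local minimum, then*

$$\frac2\alpha=\Theta+O(\sqrt\varepsilon),\qquad \Theta:=\max_{s\ne m,\ \nabla H(s)=0}\frac{H(s)}{\operatorname{tr}^-(s)} .$$

**Remark 2.10** (Scope). If a nondegenerate minimum is the only critical point, [CS, Theorem 1] gives $2/\alpha=(4+o(1))\,\varepsilon\sup H/|\nabla H|^2$. Together with Theorems 2.6 and 2.9(ii), this determines the leading order of $\alpha$ for every $C^3$ Morse function satisfying Assumption 1.2.

For non-Morse $H$, Theorems 2.3 and 2.9(i) give reductions rather than closed formulas. They do not cover the case of $E=0$ with degenerate global minima. That case includes homogeneous $H$ such as $|x|^4$, for which all temperatures are equivalent by scaling.

## 3. Local estimates and reduction to finite dimensions

### 3.1. Entropy and potential energy

For a locally Lipschitz vector field $X$ and $f\in C_c^\infty$, integration by parts gives

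$$D(f)=\int|\nabla f-fX|^2d\mu+\int\big(\varepsilon^{-1}X\cdot\nabla H-\operatorname{div}X-|X|^2\big)f^2d\mu. \tag{3.1}$$

Take $X=\nabla H/(2\varepsilon)$ and $u=fZ_\mu^{-1/2}e^{-H/(2\varepsilon)}$. Then

$$D(f)=\int|\nabla u|^2dx+\int Vf^2d\mu,\qquad V=\frac{|\nabla H|^2}{4\varepsilon^2}-\frac{\Delta H}{2\varepsilon}. \tag{3.2}$$

By Assumption 1.2, $V\ge-C/\varepsilon$ everywhere and $V\ge c(1+H)/\varepsilon^2$ outside $B_R$. Upper bounds proved for $C_c^\infty$ extend to $H^1(\mu)$ by density and Fatou's lemma. We write

$$[f]^2:=\operatorname{Ent}(f^2)+\|f\|^2 .$$

The next lemma combines (3.2) with the Euclidean LSI, as in Carmona [Ca].

**Lemma 3.1** (Entropy and potential energy). *For $f\in H^1(\mu)$,*

$$\Big|\operatorname{Ent}(f^2)-\frac1\varepsilon\int Hf^2d\mu\Big|\le\varepsilon D(f)+C|\log\varepsilon|\,\|f\|^2, \tag{3.3}$$

$$[f]^2\le C\varepsilon D(f)+C\varepsilon^{-1}\|f\|^2. \tag{3.4}$$

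*Proof.* Let $\|f\|=1$. By (3.2),

$$\int Hf^2d\mu\le C\varepsilon^2D(f)+C,\qquad \int|\nabla u|^2dx\le D(f)+C/\varepsilon. \tag{3.5}$$

We have

$$\operatorname{Ent}(f^2)=\int u^2\log u^2\,dx+\frac1\varepsilon\int Hf^2d\mu+\log Z_\mu .$$

So (1.5) with $t=\varepsilon$ gives the upper bound on the entropy in (3.3). For the lower bound, apply (1.3) with $G=(1-\varepsilon)H/\varepsilon$. Since $\int e^Gd\mu\le C\varepsilon^{-n}$, this gives

$$\frac1\varepsilon\int Hf^2d\mu\le\operatorname{Ent}(f^2)+\int Hf^2d\mu+C|\log\varepsilon| .$$

Now (3.5) completes the proof of (3.3), and it also yields (3.4). ∎

**Lemma 3.2** (Continuity of the entropy). *There is a universal constant $C_0$ such that*

$$\operatorname{Ent}(f^2)^{1/2}\le\operatorname{Ent}(g^2)^{1/2}+C_0\,[f-g].$$

*Proof.* The function $\psi$ is $C^1$ and vanishes only at $\pm1$, where its zeros are exactly quadratic. Hence $\sqrt\psi$ is locally Lipschitz, and

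$$\big((\sqrt\psi)'\big)^2=\frac{x^2(\log x^2)^2}{\psi(x)}\le C\log(e+x^2).$$

Put $r=f-g$ and normalize so that $\max\{\|g\|,\|r\|\}=1$. By (1.2) and Minkowski's inequality,

$$\operatorname{Ent}(f^2)^{1/2}\le\Big(\int\psi(g)\,d\mu\Big)^{1/2}+C\Big(\int r^2\log(e+f^2+g^2)\,d\mu\Big)^{1/2}.$$

By (1.3), the last integral is at most $\operatorname{Ent}(r^2)+\|r\|^2\log(e+5)$. Moreover, $\int\psi(g)\,d\mu\le\operatorname{Ent}(g^2)+\|r\|^2$. Indeed, either $\|g\|=1$ and $\Phi(\|g\|^2)=0$, or $\Phi(\|g\|^2)\le1=\|r\|^2$. ∎

### 3.2. Local Poincaré inequalities

Let $U$ be a component of $\{H<\sigma\}$, let $K\subset U$ be compact, and let $B\Subset U$ be a ball. Denote by $f_B$ the Lebesgue average of $f$ over $B$. The set $K\cup\overline B$ lies in a connected finite union of open balls that is relatively compact in $U$. The ordinary Poincaré inequality on this union gives, for some $c>0$,

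$$\int_K(f-f_B)^2dx\le Z_\mu\,e^{(\sigma-c)/\varepsilon}D(f). \tag{3.6}$$

The next statement is a version of the estimates in [HKS].

**Proposition 3.3** (Local PI). *We have $\varepsilon\log(1/\varrho)\to E$. If $E>0$ and $E_1<E'<E$, there are balls $B_i\Subset W_i$ centered at $m_i$ such that $a_i:=f_{B_i}$ satisfy*

$$\sum_i\int_{\Omega_i}(f-a_i)^2d\mu\le e^{E'/\varepsilon}D(f). \tag{3.7}$$

*Proof.* Choose $\delta>0$ with $E_1+3\delta<E'$, and choose $B_i$ with $H<h_i+\delta$ on $\overline{B_i}$.

Let $x\in\overline{\Omega_i}$. Since $h_i\le\widehat H(x,m_i)\le H(x)+E_1$, the point $x$ and the ball $\overline{B_i}$ lie in the same component of $\{H<H(x)+E_1+\delta\}$. Apply (3.6) on a small ball about $x$ where $H>H(x)-\delta$. The integral of $(f-a_i)^2\,d\mu$ over this ball is at most $e^{(E_1+2\delta)/\varepsilon}D(f)$. Finitely many such balls cover any bounded part of $\overline{\Omega_i}$.

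For the tail, choose $R'\ge R$ with $W_i\subset B_{R'}$ for all $i\ge2$. Let $\chi$ be a cutoff equal to $0$ on $B_{R'}$ and to $1$ outside $B_{R'+1}$. Applying (3.2) to $\chi(f-a_1)$ gives

$$\int\chi^2(f-a_1)^2d\mu\le C\varepsilon^2\Big(D(f)+\int_{B_{R'+1}\setminus B_{R'}}(f-a_1)^2d\mu\Big).$$

The annulus is a bounded part of $\Omega_1$, so (3.7) follows.

The same argument, with the single cell $\mathbb R^n$ and with $E$ in place of $E_1$, gives $1/\varrho\le e^{(E+3\delta)/\varepsilon}$ for every $\delta>0$.

For the converse bound with $E>0$, take $\chi\in C_c^\infty(W_2)$ equal to $1$ on $W_2\cap\{H\le h_2+E-\delta\}$. By (1.7),

$$D(\chi)\le C\varepsilon^{-n}e^{-(h_2+E-\delta)/\varepsilon},\qquad \operatorname{var}(\chi)\ge\mu(\chi=0)\,\mu(\chi=1)\ge c\varepsilon^{2n}e^{-h_2/\varepsilon}.$$

If $E=0$, a bump function on $B_\varepsilon(m_1)$ shows that $\varrho$ is at most polynomial in $1/\varepsilon$. ∎

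In particular $\varrho>0$, and then $\alpha>0$ by (1.4) and (3.4). We now upgrade (3.7) from $\|\cdot\|$ to $[\,\cdot\,]$. A truncation is needed because step functions do not belong to $H^1(\mu)$.

**Proposition 3.4** (Approximation by step functions). *If $g=\sum_iv_i\mathbf 1_{\Omega_i}$ satisfies $\|f-g\|^2\le e^{E'/\varepsilon}D(f)$, then*

$$[f-g]^2\le C\varepsilon^{-1}e^{E'/\varepsilon}D(f).$$

*Proof.* Let $r=f-g$, which we may assume nonzero, and let $T=\max_i|v_i-v_1|$. By Proposition 3.3,

$$Z_i\Big(v_i-\int f\,d\mu\Big)^2\le2\|r\|^2+2\operatorname{var}(f)\le e^{C/\varepsilon}D(f).$$

Together with (1.7), this gives $T^2\le e^kD(f)$ for some $k=C/\varepsilon$.

The function $z=(|f-v_1|-T)_+$ satisfies $z\le|r|\le z+2T$ and $D(z)\le D(f)$. Put $G=\big(\log(r^2/\|r\|^2)-k\big)_+$. Then $\int G\,d\mu\le e^{-k}$ and $\int e^Gd\mu\le2$. By (1.3),

$$\operatorname{Ent}(r^2)\le k\|r\|^2+\int(2z^2+8T^2)\,G\,d\mu\le k\|r\|^2+2[z]^2+8D(f).$$

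It remains to apply (3.4) to $z$ and use $\|z\|\le\|r\|$. ∎

### 3.3. Proof of Theorem 2.3

Let $\bar f=\sum_i\big(\int f\,d\mu_i\big)\mathbf 1_{\Omega_i}$. This is the orthogonal projection of $f$ onto the step functions, so (3.7) and Proposition 3.4 give

$$\|f-\bar f\|^2\le e^{E'/\varepsilon}D(f),\qquad [f-\bar f]^2\le C\varepsilon^{-1}e^{E'/\varepsilon}D(f). \tag{3.8}$$

Lemma 3.2, applied in both directions, yields

$$\big|\operatorname{Ent}(f^2)^{1/2}-\operatorname{Ent}(\bar f^2)^{1/2}\big|\le C\varepsilon^{-1/2}e^{E'/(2\varepsilon)}D(f)^{1/2}.$$

By the definition of $Q$, the supremum of $\operatorname{Ent}(\bar f^2)/D(f)$ is $2/\bar\alpha$. Therefore

$$\big|(2/\alpha)^{1/2}-(2/\bar\alpha)^{1/2}\big|\le C\varepsilon^{-1/2}e^{E'/(2\varepsilon)} .$$

Now $2/\alpha\ge2/\varrho=e^{(E+o(1))/\varepsilon}$, and $E'$ can be taken arbitrarily close to $E_1$. This proves the claim for $\alpha$. For $\varrho$, use the triangle inequality for $\operatorname{var}^{1/2}$ in place of Lemma 3.2. ∎

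## 4. Mean-difference estimates and Eyring–Kramers formulas

In this section $H$ is as in Theorem 2.6. We write

$$\zeta=(2\pi\varepsilon)^{n/2}/Z_\mu,\qquad A_\varepsilon=\varepsilon e^{E/\varepsilon}.$$

Laplace's method at a nondegenerate minimum has relative error $O(\eta)$. For $C^4$ functions, this is because the cubic Taylor term integrates to zero. In particular, $c\le\zeta\le C$.

### 4.1. The landscape at a critical level

Fix $h\in\mathcal H$ and put $\sigma=h+E$. Let $S_h$ be the set of index-one critical points on the level $\sigma$.

If $y$ lies in a vertex other than the root, then $\widehat H(y,m_1)\ge\sigma$, so $H(y)\ge h$. Hence, for all vertices $U\ne U_1$, and also for $U_1$ if $h=0$,

$$\mu\big(U\cap\{H<h+E/2\}\big)=\zeta e^{-h/\varepsilon}\big(w(U)+O(\eta)\big). \tag{4.1}$$

Also $\mu(H\ge h+E/2)\le e^{-(h+c)/\varepsilon}$. Since all global minima lie in critical wells,

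$$Z_i=\zeta e^{-h/\varepsilon}\big(w(W_i)+O(\eta)\big)\qquad\text{whenever }h_i=h. \tag{4.2}$$

Consider a point on the level $\sigma$ that is regular or has index at least two. By the implicit function theorem or the Morse lemma, $\{H<\sigma\}$ is connected near this point and is dense in $\{H\le\sigma\}$ there. Local minima on the level $\sigma$ are isolated points of $\{H\le\sigma\}$. So every function $u$ on the vertices extends to a locally constant function on $\{H\le\sigma\}\setminus S_h$. We give it the value $0$ at the isolated points.

If $u$ is the indicator of $\mathcal G_h$, it extends continuously across $S_h$ as well. For $h_i=h$ we have $\widehat H(m_i,m_1)\le\sigma$. Since a decreasing intersection of compact connected sets is connected, $m_i$ and $m_1$ lie in the same component of $\{H\le\sigma\}$. Thus $W_i\in\mathcal G_h$, as claimed in Section 2.2.2.

Near $s\in S_h$, choose orthonormal coordinates $x-s=(t,y)\in\mathbb R\times\mathbb R^{n-1}$ such that

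$$H=\sigma-\tfrac12\lambda t^2+\tfrac12\langle y,By\rangle+O(|x-s|^3),\qquad \lambda=|\lambda^-(s)|,\quad B>0 .$$

Fix small $\rho,\gamma>0$ with the following properties.

- The closed balls $\overline{B_\rho(s)}$ are pairwise disjoint over all $s$ and $h$. Those with $s\in S_h$ lie in $\{H>h+E/2\}$.
- In $B_\rho(s)$, the remainder above is at most $\frac14(\lambda t^2+\langle y,By\rangle)$ in absolute value.
- In $B_\rho(s)$, the set $\{H\le\sigma\}$ lies in $\{|t|\ge\gamma|x-s|\}$. The extension of $u$ equals $u(U_s^\pm)$ on the part of this set where $\pm t>0$.

### 4.2. Test functions

We use the Gaussian transition profile of [BEGK] at each saddle.

**Lemma 4.1** (Test functions). *Let $u$ be a function on $\mathcal G_h$ with $u(U_1)=0$ and $|u|\le1$, extended by zero to the other vertices. There is a Lipschitz function $f_u$ with $|f_u|\le C$ such that $f_u=u(U)$ on $U\cap\{H<h+E/2\}$ for every vertex $U$, and*

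$$D(f_u)=\zeta e^{-h/\varepsilon}A_\varepsilon^{-1}\big(\mathcal E_h(u)+O(\eta)\big).$$

*The constants are uniform in $u$.*

*Proof.* Choose $g\in C_c^\infty$, independent of $\varepsilon$, that is locally constant near the compact set $\{H\le\sigma\}\setminus\bigcup_{s\in S_h}B_{\rho/4}(s)$ and agrees there with the extension of $u$. Making this choice for indicators of vertices and extending linearly gives uniformity in $u$.

Let $F_s(t)$ be the distribution function of the probability density proportional to $e^{-\lambda t^2/(2\varepsilon)}\mathbf 1_{|t|<\gamma\rho/4}$. Let $\chi_s\in C_c^\infty(B_\rho(s))$ equal $1$ on $B_{\rho/2}(s)$. Define

$$p_s=u(U_s^-)+\big(u(U_s^+)-u(U_s^-)\big)F_s(t),\qquad f_u=\sum_s\chi_sp_s+\Big(1-\sum_s\chi_s\Big)g .$$

At points of $\{H\le\sigma\}$ with $\rho/2\le|x-s|<\rho$ we have $|t|\ge\gamma\rho/2$. So $p_s$ and $g$ equal the same constant near such points. Consequently, outside the balls $B_{\rho/2}(s)$, the gradient of $f_u$ is supported in $\{H\ge\sigma+c\}$. It is bounded by $C\varepsilon^{-1/2}$, so its contribution there is negligible.

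Inside the balls, Laplace's method gives

$$\int_{B_{\rho/2}(s)}(F_s')^2d\mu=\frac\lambda{2\pi\varepsilon}\,\frac{\zeta e^{-\sigma/\varepsilon}}{\sqrt{\lambda\det B}}\,\big(1+O(\eta)\big)=\zeta e^{-h/\varepsilon}A_\varepsilon^{-1}c_s\big(1+O(\eta)\big).$$

Summing over $s$ proves the lemma. ∎

### 4.3. Mean-difference estimate

The next lemma is a localized form of the transport estimate [MS, Theorem 2.12]. Each edge uses only the energy near its own saddle, so the estimates for different edges can be added without loss.

For each vertex $U$ of $\mathcal G_h$, fix a ball $B_U\Subset U$. Take $B_U=B_i$ if $U=W_i$, and $B_{U_1}=B_1$. Given $f$, put $u_h(U)=f_{B_U}$.

**Lemma 4.2** (Mean-difference estimate). *There are numbers $D_h\ge0$, depending on $f$, such that*

$$\zeta e^{-h/\varepsilon}\mathcal E_h(u_h)\le A_\varepsilon D_h,\qquad \sum_{h\in\mathcal H}D_h\le(1+C\eta)D(f).$$

*Proof.* Fix an edge $s$. Choose $0<\ell'\ll\ell\ll\rho$, independent of $\varepsilon$, so that

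$$P=\{|t|\le2\ell,\ |y|\le\ell'\}\subset B_\rho(s),\qquad P^\pm=P\cap\{\pm t\ge\ell\}\subset U_s^\pm .$$

Let $\chi\in C_c^\infty(-2\ell,2\ell)$ equal $1$ on $[-\ell,\ell]$ and be monotone on each side. Let $\omega(y)$ be the probability density proportional to $e^{-\langle y,By\rangle/(2\varepsilon)}\mathbf 1_{|y|\le\ell'}$; for $n=1$, take $\omega=1$.

The restrictions $\nu^\pm$ of $|\chi'|\,\omega\,dx$ to $P^\pm$ are probability measures. Integration by parts in $t$ and the Cauchy–Schwarz inequality give

$$\Big(\int f\,d\nu^+-\int f\,d\nu^-\Big)^2=\Big(\int_P\chi\,\omega\,\partial_tf\,dx\Big)^2\le Z_\mu\int_P\chi^2\omega^2e^{H/\varepsilon}dx\ \int_P|\nabla f|^2d\mu .$$

By Laplace's method,

$$Z_\mu\int_P\chi^2\omega^2e^{H/\varepsilon}dx=\frac{2\pi\varepsilon\,e^{\sigma/\varepsilon}}\zeta\sqrt{\frac{\det B}\lambda}\,\big(1+O(\eta)\big)=\frac{e^{h/\varepsilon}A_\varepsilon}{\zeta c_s}\big(1+O(\eta)\big).$$

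The densities of $\nu^\pm$ are at most $C\varepsilon^{-n}$. So (3.6) gives

$$\Big(\int f\,d\nu^\pm-u_h(U_s^\pm)\Big)^2\le C\varepsilon^{-n}Z_\mu\,e^{(\sigma-c)/\varepsilon}D(f).$$

Combine these bounds using $(x+y)^2\le(1+\varepsilon)x^2+2\varepsilon^{-1}y^2$, and sum over the edges. The first claim follows with

$$D_h=(1+C\eta)\sum_{s\in S_h}\int_{B_\rho(s)}|\nabla f|^2d\mu+e^{-c/\varepsilon}D(f).$$

The second claim holds because the balls are disjoint. ∎

### 4.4. Proof of Theorem 2.6

*Lower bounds.* Let $h>0$, and let $u$ attain $1/\lambda_h$ with $\max|u|=1$. By (4.1),

$$\|f_u\|^2=\zeta e^{-h/\varepsilon}\Big(\sum wu^2+O(\eta)\Big).$$

Both $\int f_u\,d\mu$ and $\int f_u^2\log f_u^2\,d\mu$ are $O(e^{-h/\varepsilon})$. Hence

$$\operatorname{var}(f_u)=\|f_u\|^2\big(1+O(\eta)\big),\qquad \operatorname{Ent}(f_u^2)=\|f_u\|^2\Big(\frac h\varepsilon+O(1)\Big).$$

Lemma 4.1 now gives $1/\varrho\ge(1-C\eta)A_\varepsilon/\lambda_h$ and $2/\alpha\ge(1-C\eta)e^{E/\varepsilon}h/\lambda_h$.

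Let $h=0$. Every nonconstant function on $\mathcal G_0$ is a multiple of some $a+u$ with $a\in\mathbb R$, $u(U_1)=0$ and $\max|u|=1$. Such $u$ satisfy $\mathcal E_0(u)\ge c$, because $\mathcal G_0$ is connected. Restricting the integral in (1.2) to the sets in (4.1) gives

$$\operatorname{Ent}\big((a+f_u)^2\big)\ge(1-C\eta)\,\zeta\operatorname{Ent}_w\big((a+u)^2\big).$$

In the same way, $\operatorname{var}(f_u)\ge(1-C\eta)\,\zeta\min_b\sum w(u-b)^2$. Lemma 4.1 yields $2/\alpha\ge(1-C\eta)\,2A_\varepsilon/\alpha_0$ and $1/\varrho\ge(1-C\eta)A_\varepsilon/\lambda_0$.

*Upper bounds.* Let $g=\sum_ia_i\mathbf 1_{\Omega_i}$. By (3.7), Proposition 3.4 and Lemma 3.2, it suffices to bound $\operatorname{Ent}(g^2)$ and $\operatorname{var}(g)$ by the asserted multiples of $D(f)$.

For $h>0$, Lemma 4.2 and (4.2) give

$$\sum_{i:h_i=h}Z_i(a_i-a_1)^2\le(1+C\eta)A_\varepsilon\lambda_h^{-1}D_h. \tag{4.3}$$

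If $0\in\mathcal H$, let $a_*$ be the $w$-weighted mean of $u_0$. Then likewise

$$\sum_{i:h_i=0}Z_i(a_i-a_*)^2\le(1+C\eta)A_\varepsilon\lambda_0^{-1}D_0. \tag{4.4}$$

If $0\notin\mathcal H$, put $a_*=a_1$. In either case, $(a_i-a_*)^2\le CA_\varepsilon D(f)$ whenever $h_i=0$.

We have $\operatorname{var}(g)\le\sum_iZ_i(a_i-a_*)^2$. For $h_i>0$, use

$$(a_i-a_*)^2\le(1+\varepsilon)(a_i-a_1)^2+2\varepsilon^{-1}(a_1-a_*)^2 .$$

The last term is negligible, since $Z_i$ is exponentially small. Summing (4.3) and (4.4) proves (2.3).

Suppose $\mathcal H\ne\{0\}$. Apply (1.4) to $g-a_1$ and use $Z_i(a_i-a_1)^2\le\|g-a_1\|^2$. Since $\log(1/Z_i)=h_i/\varepsilon+O(1)$,

$$\operatorname{Ent}(g^2)\le\sum_{i\ge2}Z_i(a_i-a_1)^2\Big(2+\log\frac1{Z_i}\Big)\le(1+C\eta)\,e^{E/\varepsilon}\sum_{h\in\mathcal H}\frac h{\lambda_h}D_h+CA_\varepsilon D(f).$$

This proves the first case of (2.2). If $\mathcal H=\{0\}$, then (1.2), (4.2) and Lemma 4.2 give

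$$\operatorname{Ent}(g^2)\le(1+C\eta)\,\zeta\operatorname{Ent}_w(u_0^2)\le(1+C\eta)\,\frac2{\alpha_0}A_\varepsilon D_0 .$$

This proves the second case. ∎

## 5. Equality of the Poincaré and logarithmic Sobolev constants

Let $N=2$. By (3.8), $\|f\|^2\le e^{E'/\varepsilon}D(f)$ on the subspace $\{\bar f=0\}$, which has codimension two. Also $\varrho<e^{-E'/\varepsilon}$ by Proposition 3.3. By the min–max principle, the spectrum of $-L/\varepsilon$ in $[0,e^{-E'/\varepsilon})$ consists of the two simple eigenvalues $0$ and $\varrho$.

Together with (3.4) and (3.8), this gives a number $\theta=O(e^{-c/\varepsilon})$ such that

$$[f-\bar f]^2\le\theta\,\frac{D(f)}\varrho\quad\text{for all }f,\qquad [g]^2\le\theta\,\frac{D(g)}\varrho\quad\text{for }g\perp1,\varphi. \tag{5.1}$$

By Gross' theorem [Gr], $e^{tL/\varepsilon}$ is a contraction from $L^2(\mu)$ to $L^q(\mu)$ for $q=1+e^{2\alpha t}$. Hence

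$$\|\varphi\|_q\le(q-1)^{\varrho/(2\alpha)}\qquad(q\ge2). \tag{5.2}$$

For $x>0$ we have $\psi'(x)=4x\log x$ and $\psi^{(4)}(x)<0$. Taylor's formula and the growth of $\psi$ give, for all real $x$,

$$\big|\psi(1+x)-2x^2-\tfrac23x^3\big|\le Cx^4,\qquad |\psi'(1+x)-4x|\le Cx^2, \tag{5.3}$$

$$\psi(1+x)\le2x^2+\tfrac23x^3+C|x|^5\mathbf 1_{x<-1}. \tag{5.4}$$

*Proof of Theorem 2.8.* Put $\tau=\int\varphi^3d\mu$. By (1.2) and (5.3), as $b\to0$,

$$\operatorname{Ent}\big((1+b\varphi)^2\big)=2b^2+\tfrac23\tau b^3+O(b^4).$$

So $\alpha=\varrho$ implies $\tau=0$. From now on assume $\tau=0$. All estimates below are uniform over the temperatures at which this holds.

*Step 1: The two cells have almost equal mass.* Let $p\le q$ be the two masses, and let $\Omega$ be the cell of mass $p$. By (5.1), $\|\varphi-\bar\varphi\|^2\le\theta$. After changing the sign of $\varphi$ if necessary, $\bar\varphi=\|\bar\varphi\|\,\xi$, where $\xi=\sqrt{q/p}$ on $\Omega$ and $\xi=-\sqrt{p/q}$ elsewhere. In particular $\bar\varphi\ge(4p)^{-1/2}$ on $\Omega$. The inequalities of Jensen and Chebyshev give

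$$\int\varphi_+^3\,d\mu\ge\tfrac18p^{-1/2},\qquad \mu\big(\Omega\cap\{\varphi<0\}\big)\le4\theta p .$$

Let $z=\varphi_-^{3/2}$. Testing the eigenvalue equation with $-\varphi_-\min(\varphi_-,k)$ and letting $k\to\infty$ gives $D(z)\le\frac98\varrho\|z\|^2$. Therefore

$$\|z\|^2=\|z-\bar z\|^2+\frac1p\Big(\int_\Omega z\,d\mu\Big)^2+\frac1q\Big(\int_{\Omega^c}z\,d\mu\Big)^2\le\Big(\frac98+4\Big)\theta\|z\|^2+2 .$$

So $\int\varphi_-^3\,d\mu\le3$, and $\tau=0$ forces $p\ge c$.

Corollary 2.4 and (5.2) now give $\varrho/\alpha\le C$ and $\|\varphi\|_5\le C$. By interpolation, $\|\varphi-\xi\|_3\to0$. Thus $0=\tau=(q-p)/\sqrt{pq}+o(1)$, and $p,q\to\frac12$.

*Step 2: Decomposition.* Write $f=a+b\varphi+g$ with $g\perp1,\varphi$, and put $\beta^2=D(g)/\varrho$. Then $[g]^2\le\theta\beta^2$ and $D(f)/\varrho=b^2+\beta^2$. We must prove

$$\operatorname{Ent}(f^2)\le2b^2+2\beta^2. \tag{5.5}$$

If $|b|<\|g\|$, then $b^2\le\theta\beta^2$. Lemma 3.2 gives

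$$\operatorname{Ent}(f^2)\le\frac{4\varrho}\alpha\,b^2+2C_0^2\theta\beta^2\le C\theta\beta^2,$$

which implies (5.5). So assume $\|g\|\le|b|$ and $b\ne0$.

*Step 3: Functions close to a constant.* Suppose $|b|\le t_0|a|$, where $t_0\le1$ is chosen below. Normalize $a=1$ and put $y=1+b\varphi$. Since $\psi''(x)\le C\log(e+x^2)$,

$$\psi(y+g)\le\psi(y)+\psi'(y)\,g+Cg^2\log(e+y^2+g^2).$$

We integrate the three terms on the right.

- By (5.4) and $\tau=0$, the first gives at most $2b^2+C|b|^5$.
- By (5.3) and $g\perp\varphi$, the second gives at most $Cb^2\|g\|$.
- By (1.3), the third gives at most $C[g]^2$.

Moreover, $\Phi(\|f\|^2)\ge\Phi(1+b^2)\ge b^4/3$. Hence (1.2) yields

$$\operatorname{Ent}(f^2)\le2b^2-\tfrac13b^4+C|b|^5+Cb^2\|g\|+C[g]^2\le2b^2-\tfrac16b^4+C|b|^5+C\theta\beta^2 .$$

Fix $t_0$ so that $Ct_0\le\frac16$. Then (5.5) holds for small $\varepsilon$.

*Step 4: The remaining functions.* Suppose $|b|>t_0|a|$. Let $e(a,b)$ be the entropy of the two values $(a+b)^2$ and $(a-b)^2$ under equal weights.

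By (1.2) and (5.4), $e(1,b)\le2b^2-\Phi(1+b^2)$ for $|b|\le1$. Since $e$ is homogeneous of degree two and $e(a,b)=e(b,a)$, we get $e(a,b)<2b^2$ whenever $b\ne0$.

By Step 1, $\operatorname{Ent}((a+b\bar\varphi)^2)\to e(a,b)$ uniformly on the unit circle. Compactness, Lemma 3.2 and $[\varphi-\bar\varphi]^2\le\theta$ therefore give $\kappa=\kappa(t_0)>0$ such that

$$\operatorname{Ent}\big((a+b\varphi)^2\big)\le(2-\kappa)b^2\qquad\text{for }|b|\ge t_0|a| .$$

By Lemma 3.2 and the Cauchy–Schwarz inequality,

$$\operatorname{Ent}(f^2)\le\big(\sqrt{2-\kappa}\,|b|+C_0\sqrt\theta\,\beta\big)^2\le(2-\kappa+C_0^2\theta)(b^2+\beta^2).$$

This proves (5.5), and hence $\alpha=\varrho$.

*Step 5: The symmetric case.* The isometry $\iota$ permutes the critical wells, so it exchanges $W_1$ and $W_2$. These wells contain all global minima, so $\mu(W_1)=\mu(W_2)\to\frac12$. By (5.1), $\varphi$ is close in $L^2(\mu)$ to $\pm(\mathbf 1_{W_1}-\mathbf 1_{W_2})$. Simplicity gives $\varphi\circ\iota=\pm\varphi$, so the sign must be negative. Thus $\tau=0$. ∎

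## 6. The case of a single global minimum

### 6.1. Proof of Theorem 2.9(i)

For the upper bound on $2/\alpha$, apply (1.4) and then (3.3) to $f-\int f\,d\mu$. For the lower bound, apply (3.3) to functions of mean zero. This gives

$$\Big|\frac2\alpha-\frac\Gamma\varepsilon\Big|\le\varepsilon+\frac{C|\log\varepsilon|}\varrho .$$

It suffices to prove

$$1/\varrho\le C(\varepsilon+\Gamma),\qquad \Gamma\ge c\varepsilon. \tag{6.1}$$

Let $B$ be a ball about $m$ on which $H$ is uniformly convex. Then $\mu(B)\ge\frac12$, and $H\ge c$ outside $B$. If $\int f\,d\mu=0$, then $\int_{B^c}f^2d\mu\le C\Gamma D(f)$. The Bakry–Émery criterion on the convex set $B$ (see [MS, Theorem 3.1]) gives

$$\int_Bf^2d\mu\le C\varepsilon D(f)+\frac1{\mu(B)}\Big(\int_{B^c}f\,d\mu\Big)^2\le C(\varepsilon+\Gamma)D(f).$$

This is the first bound in (6.1).

Let $s\ne m$ be a critical point, so that $H(s)>0$. On $B_{\sqrt\varepsilon}(s)$ we have $H=H(s)+O(\varepsilon)$. Take two bump functions of width $\sqrt\varepsilon/4$ with disjoint supports in this ball, and let $f$ be a nonzero combination of them with mean zero. Then $D(f)\le C\varepsilon^{-1}\|f\|^2$ and $\int Hf^2d\mu\ge c\|f\|^2$. This is the second bound in (6.1). ∎

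### 6.2. Proof of Theorem 2.9(ii)

The quantity $\operatorname{tr}^-(s)$ is the ground state energy at $s$ in the harmonic approximation of (3.2); compare [Si]. We obtain it directly from (3.1), using a vector field that need not be a gradient.

*Upper bound.* Choose small disjoint balls $B_\rho(s)$ about all critical points, including $m$. Let $P_s$ be the orthogonal projection onto the negative eigenspace of $\nabla^2H(s)$. Define

$$\chi_s(x)=\Big(1-\frac{|x-s|}\rho\Big)_+,\qquad M=\tfrac12I+\sum_s\chi_s\big(P_s-\tfrac12I\big).$$

The matrix field $M$ is Lipschitz, $M(s)=P_s$, and $M-M^2=\frac14\big(1-\sum_s\chi_s^2\big)I$. Taking $X=M\nabla H/\varepsilon$ in (3.1) gives

$$\varepsilon D(f)\ge\int Yf^2d\mu,\qquad Y=\frac{1-\sum_s\chi_s^2}{4\varepsilon}\,|\nabla H|^2-\operatorname{div}(M\nabla H).$$

Outside the balls, $Y=\varepsilon V\ge c(1+H)/\varepsilon$. In $B_\rho(s)$ we have $1-\chi_s^2\ge|x-s|/\rho$ and $|\nabla H|\ge c|x-s|$. Moreover,

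$$\operatorname{div}(M\nabla H)=\operatorname{tr}\big(P_s\nabla^2H(s)\big)+O(|x-s|)=-\operatorname{tr}^-(s)+O(|x-s|).$$

Since $H(s)\le\Theta\operatorname{tr}^-(s)$, also for $s=m$, it follows that in $B_\rho(s)$

$$H-\Theta Y\le C|x-s|-\frac c\varepsilon|x-s|^3\le C\sqrt\varepsilon .$$

Thus $H\le\Theta Y+C\sqrt\varepsilon$ almost everywhere, and

$$\int Hf^2d\mu\le\varepsilon\Theta D(f)+C\sqrt\varepsilon\,\|f\|^2 .$$

By (6.1), $\Gamma\le\varepsilon\Theta+C\sqrt\varepsilon\,(\varepsilon+\Gamma)$. Hence $\Gamma\le\varepsilon(\Theta+C\sqrt\varepsilon)$, and part (i) gives $2/\alpha\le\Theta+C\sqrt\varepsilon$.

*Lower bound.* Let $s$ attain $\Theta$, and put $B_-=-P_s\nabla^2H(s)\ge0$. Take a cutoff $\chi$ that equals $1$ near $s$ and has small support, and let

$$f(x)=\chi(x)\exp\Big(-\frac{\langle x-s,B_-(x-s)\rangle}{2\varepsilon}\Big).$$

The exponent of $f^2e^{-H/\varepsilon}$ has a nondegenerate maximum at $s$, with Hessian $-|\nabla^2H(s)|/\varepsilon$. Laplace's method gives

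$$\log\|f\|^2=-\frac{H(s)}\varepsilon+O(1),\qquad \int f^2\log f^2\,d\mu=O(\|f\|^2),$$

$$D(f)=\frac{\operatorname{tr}^-(s)+O(\sqrt\varepsilon)}\varepsilon\,\|f\|^2 .$$

Therefore $2/\alpha\ge\operatorname{Ent}(f^2)/D(f)=\Theta+O(\sqrt\varepsilon)$. ∎

## References

[ABM] M. Assal, J.-F. Bony and L. Michel. Metastable diffusions with degenerate drifts. arXiv:2202.02208.

[AJ] B. Avelin and V. Julin. A note on the capacity estimate in metastability for generic configurations. arXiv:2210.08787.

[BGL] D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[BEGK] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein. Metastability in reversible diffusion processes I. *J. Eur. Math. Soc.* 6 (2004) 399–424.

[BGK] A. Bovier, V. Gayrard and M. Klein. Metastability in reversible diffusion processes II. *J. Eur. Math. Soc.* 7 (2005) 69–99.

[Ca] R. Carmona. Regularity properties of Schrödinger and Dirichlet semigroups. *J. Funct. Anal.* 33 (1979) 259–296.

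[CS] S. Chewi and A. J. Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak–Łojasiewicz constant. arXiv:2411.11415.

[De] L. Delande. Sharp spectral gap for some degenerate Witten Laplacians. arXiv:2410.21899.

[DS] P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6 (1996) 695–750.

[Gr] L. Gross. Logarithmic Sobolev inequalities. *Amer. J. Math.* 97 (1975) 1061–1083.

[HKN] B. Helffer, M. Klein and F. Nier. Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach. *Mat. Contemp.* 26 (2004) 41–85.

[HKS] R. Holley, S. Kusuoka and D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. *J. Funct. Anal.* 83 (1989) 333–347.

[LL] E. H. Lieb and M. Loss. *Analysis*, 2nd ed. Amer. Math. Soc., 2001.

[MS] G. Menz and A. Schlichting. Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape. *Ann. Probab.* 42 (2014) 1809–1884.

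[MSTW] G. Menz, A. Schlichting, W. Tang and T. Wu. Ergodicity of the infinite swapping algorithm at low temperature. arXiv:1811.10174.

[Mi] L. Michel. About small eigenvalues of Witten Laplacian. arXiv:1702.01837.

[R1] O. S. Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. *J. Funct. Anal.* 42 (1981) 102–109.

[R2] O. S. Rothaus. Sharp log-Sobolev inequalities. *Proc. Amer. Math. Soc.* 126 (1998) 2903–2904.

[SS] A. Schlichting and M. Slowik. Poincaré and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities. arXiv:1705.05135.

[Si] B. Simon. Semiclassical analysis of low lying eigenvalues I. *Ann. Inst. H. Poincaré Sect. A* 38 (1983) 295–308.

[Su] M. Sugiura. Metastable behaviors of diffusion processes with small parameter. *J. Math. Soc. Japan* 47 (1995) 755–788.

[Zh] W. Zhang. Asymptotic analysis of multiscale Markov chain. arXiv:1512.08944.
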